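\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Stable commutator length estimates from holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants depending only on the dimension, the smallest stable commutator length that a short closed geodesic of given length and holonomy can have in a complete hyperbolic $m$-manifold. The lower bound is an area estimate in a Margulis tube, and we construct convex cocompact groups that attain it for every holonomy. As an application we find the optimal form of Calegari's length inequality in all dimensions: the smallest stable commutator length of a geodesic of length at least $\epsilon$ has order $\epsilon^{k/(k+1)}$, where $k=\lfloor (m-1)/2\rfloor$. We also discuss typical holonomy, holonomy of finite order, and tube radii.
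\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in hyperbolic geometry is to estimate lengths of curves by the topology of the surfaces that they bound. In this paper we compare the length of a short closed geodesic with its stable commutator length, which measures the least genus, per unit of degree, of a surface bounding a multiple of the geodesic. Calegari \cite{Length} proved that a geodesic of small stable commutator length must be short. The optimal form of his inequality is known in dimension three, and our motivation is to find it in the remaining dimensions. The answer is governed by a Diophantine property of the holonomy.

Given a group $\Gamma$ and $\gamma\in[\Gamma,\Gamma]$, let $\cl(\gamma)$ be the least number of commutators whose product is $\gamma$. If some positive power of $\gamma\in\Gamma$ lies in $[\Gamma,\Gamma]$, then $\scl_\Gamma(\gamma)$ is the limit of $\cl(\gamma^N)/N$ over such powers. Otherwise $\scl_\Gamma(\gamma)=\infty$. We have $\scl\le\cl$ and $\scl(\gamma^N)=|N|\scl(\gamma)$ for $N\neq0$; see \cite{sclbook}.

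Throughout the paper $m\geq3$, $G=\Isom^+(\HH^m)$ and
$$k=\left\lfloor \frac{m-1}{2}\right\rfloor .$$
We write $X\lesssim Y$ if $X\le CY$ for a positive constant $C$ depending only on $m$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. A loxodromic element $\gamma\in G$ has a translation length $\ell(\gamma)$ and a \emph{holonomy} in $\SO(m-1)$, with rotation angles $\theta_1,\dots,\theta_k$. Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\Z$, and set
$$\lambda(\gamma)=\min_{n\geq1}\Big(n^2\ell(\gamma)^2+\sum_{j=1}^k\|n\theta_j\|^2\Big)^{1/2}.$$

\begin{theorem}\label{main}
For each $m\geq 3$ there is $\ell_0>0$ such that the following hold for every loxodromic $\gamma\in G$ with $\ell(\gamma)\le\ell_0$.
\begin{enumerate}
\item Every discrete torsion-free group $\Gamma<\Isom(\HH^m)$ containing $\gamma$ satisfies
$$\scl_\Gamma(\gamma)\ \gtrsim\ \frac{\ell(\gamma)}{\lambda(\gamma)}.$$
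\item There is a torsion-free convex cocompact group $\Gamma<G$, containing $\gamma$ as a primitive element, such that
$$\scl_\Gamma(\gamma)\ \lesssim\ \frac{\ell(\gamma)}{\lambda(\gamma)}.$$
\end{enumerate}
\end{theorem}

Part (1) is Calegari's area argument, run in a tube whose radius is adapted to the holonomy. The main new result is part (2). Its proof imitates Thurston's hyperbolic Dehn filling \cite{Thurston}. Seen from a suitable point far from its axis, the cyclic group $\langle\gamma\rangle$ resembles a lattice of translations of rank $k+1$; for $k=1$ this phenomenon goes back to J\o rgensen \cite{Jorgensen}. We deform a cusped surface group until its peripheral element is a root of one carefully chosen element of $\langle\gamma\rangle$, and then form an amalgam in the spirit of the Klein--Maskit combination theorems \cite{Maskit}. General stability theorems for fillings of this kind have been developed by Weisman \cite{Weisman}. We need uniformity over all holonomies, and we give a direct proof.

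\subsection{The optimal length inequality}
Let $\delta_m(\epsilon)$ be the infimum of $\scl_\Gamma(\gamma)$ over all discrete torsion-free groups $\Gamma<\Isom(\HH^m)$ and all loxodromic $\gamma\in\Gamma$ with $\ell(\gamma)\geq\epsilon$. Calegari's length inequality \cite{Length}, \cite[Chapter 3]{sclbook} states that
\begin{equation}\label{calegari}
\delta_m(\epsilon)>0\qquad\text{for all } m \text{ and all } \epsilon>0 .
\end{equation}
Related gap theorems for word-hyperbolic groups are due to Calegari and Fujiwara \cite{CF}.

Calegari's proof, combined with Reznikov's estimate for the radius of a Margulis tube \cite{Reznikov}, bounds $\delta_m(\epsilon)$ from below for small $\epsilon$. Cores of Dehn fillings of $3$-manifolds bound $\delta_3(\epsilon)$ from above, and since a group acting on $\HH^3$ also acts on $\HH^m$, they bound $\delta_m(\epsilon)$ as well. The outcome is
\begin{equation}\label{old}
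\epsilon^{(m-1)/(m+1)}\ \lesssim\ \delta_m(\epsilon)\ \lesssim\ \epsilon^{1/2}.
\end{equation}
The two sides agree only for $m=3$, and to our knowledge the order of $\delta_m$ has not been determined for any $m\geq4$. Theorem \ref{main} closes the gap.

\begin{theorem}\label{exponent}
For $m\geq3$ and $0<\epsilon\le\ell_0$ we have
$$\delta_m(\epsilon)\ \asymp\ \epsilon^{k/(k+1)}=
\begin{cases}\epsilon^{(m-1)/(m+1)}&\text{if $m$ is odd,}\\ \epsilon^{(m-2)/m}&\text{if $m$ is even.}\end{cases}$$
The upper bound is realized by a primitive geodesic of length exactly $\epsilon$ in an orientable convex cocompact hyperbolic $m$-manifold.
\end{theorem}

Thus the exponent is $1/2$ in dimensions three and four, $2/3$ in dimensions five and six, and so on. In even dimensions $m\geq6$ neither side of (\ref{old}) is sharp. The manifolds that we construct have infinite volume; see Remark \ref{closed}.

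\subsection{Geodesics with prescribed holonomy}
The smallest order allowed by Theorem \ref{exponent} is attained for most holonomies. We give the torus of rotation angles $(\R/2\pi\Z)^k$ its Haar probability measure.

\begin{corollary}\label{typical}
Let $0<\ell\le\ell_0$ and $0<a<1$. For all rotation angles outside a set of measure at most $a^{k+1}$, the loxodromic element $\gamma$ with length $\ell$ and these angles lies in a torsion-free convex cocompact group $\Gamma<G$ with
$\scl_\Gamma(\gamma)\lesssim a^{-1}\ell^{k/(k+1)}$.
\end{corollary}

On the other hand, holonomy of finite order gives a bound that does not decay with the length.

\begin{corollary}\label{finite}
If $\gamma\in G$ is loxodromic with $\ell(\gamma)\le\ell_0$ and its holonomy has order $N$, then $\scl_\Gamma(\gamma)\gtrsim 1/N$ in every discrete torsion-free group $\Gamma$ containing $\gamma$. If also $\ell(\gamma)\le 2\pi/N^2$, then there is such a group with $\scl_\Gamma(\gamma)\asymp1/N$.
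\end{corollary}

\subsection{Tube radii}
The area argument can also be read backwards, as an upper bound on embedded tubes.

\begin{corollary}\label{tubes}
Let $\Gamma$ be as in Theorem \ref{main}(2), and let $r$ be the largest radius of an embedded open tube about the geodesic of $\gamma$ in $\HH^m/\Gamma$. Then $e^r\asymp1/\lambda(\gamma)$.
\end{corollary}

\subsection{Organization}
Section \ref{tools} collects the facts about lattices and hyperbolic space that we need. Section \ref{surface} sets up the surface group used in the construction. In Section \ref{bounds} we prove part (1) of Theorem \ref{main} and deduce Theorem \ref{exponent} and the corollaries from Theorem \ref{main}. Section \ref{construction} contains the proof of part (2).

\section{Geometric Tools}\label{tools}

We use the upper half-space model $\HH^m=\R^{m-1}\times(0,\infty)$ with base point $o=(0,1)$. The Euclidean norm is denoted by $|\cdot|$, the hyperbolic distance by $d$, and the usual compactification by $\overline{\HH}{}^m$. A sequence $z_i\in\HH^m$ converges to the boundary point $\infty$ exactly when $|z_i|\to\infty$.

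\subsection{The lattice of a loxodromic element}
Identify $\R^{m-1}$ with $\C^k$ if $m$ is odd, and with $\C^k\oplus\R$ if $m$ is even. For $u=(u_0,\dots,u_k)\in\R^{k+1}$, let $g_u\in G$ rotate the $j$th factor $\C$ by the angle $u_j$ and then dilate by $e^{u_0}$. The map $u\mapsto g_u$ is a homomorphism with kernel $0\times2\pi\Z^k$.

A loxodromic element $\gamma\in G$ of length $\ell$ is conjugate to $g_{(\ell,\theta_1,\dots,\theta_k)}$. After this conjugation,
$$\Lambda=\{u : g_u\in\langle\gamma\rangle\}=\Z\,(\ell,\theta_1,\dots,\theta_k)+\big(0\times2\pi\Z^k\big)$$
is a lattice of covolume $(2\pi)^k\ell$. The number $\lambda=\lambda(\gamma)$ is the least length of a vector $u\in\Lambda$ with $u_0\neq0$. All other nonzero vectors of $\Lambda$ have length at least $2\pi$.

\begin{lemma}\label{lattice}
With the notation above we have the following.
\begin{enumerate}
\item If $\sqrt{k+1}\,\ell^{1/(k+1)}<1$, then $\lambda\le2\pi\sqrt{k+1}\,\ell^{1/(k+1)}$.
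\item If $\lambda\le1$, there is a nonzero $v\in\Lambda$ with $v_0\gtrsim|v|$ such that
$$|u+sv|\gtrsim\lambda\qquad\text{for all } u\in\Lambda\setminus\Z v \text{ and } s\in\R .$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Minkowski's theorem, $\Lambda$ has a nonzero vector whose coordinates are all at most $2\pi\ell^{1/(k+1)}$ in absolute value. Under the hypothesis of (1) this vector is shorter than $2\pi$, so its zeroth coordinate is nonzero. This proves (1).

For (2), recall Hermite's theorem that $\Lambda$ has a basis $b_0,\dots,b_k$ with $\prod|b_j|\le C\operatorname{covol}(\Lambda)$, where $C$ depends only on $k$ \cite{Cassels}. By Hadamard's inequality, the distance from $b_j$ to the span of the other basis vectors is at least $|b_j|/C$. Hence
\begin{equation}\label{reduced}
\Big|\sum_i x_ib_i\Big|\ \geq\ |x_j|\,|b_j|/C\qquad\text{for all } j \text{ and all real } x_i .
\end{equation}
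Write $(1,0,\dots,0)=\sum x_jb_j$. Taking zeroth coordinates and using (\ref{reduced}) gives
$$1=\sum_j x_j(b_j)_0\le C\sum_j \frac{|(b_j)_0|}{|b_j|}.$$
So some $v=\pm b_i$ satisfies $v_0\geq|v|/(C(k+1))$. If $u\in\Lambda\setminus\Z v$, then for some $j\neq i$ the coefficient of $b_j$ in $u+sv$ is a nonzero integer. By (\ref{reduced}), $|u+sv|\geq|b_j|/C\geq\lambda/C$.
\end{proof}

We will use the Margulis lemma in the following form; see \cite[Chapter D]{BP}.

\begin{theorem}\label{margulis}
There is $\mu=\mu(m)>0$ such that, in a discrete torsion-free subgroup of $\Isom(\HH^m)$, two loxodromic elements that move a common point by less than $\mu$ have the same axis.
\end{theorem}

We now fix $\ell_0\in(0,1)$ with $2\pi\sqrt{k+1}\,\ell_0^{1/(k+1)}\le\min\{1,\mu/4\}$. By Lemma \ref{lattice},
\begin{equation}\label{small}
\ell\le\ell_0\quad\Longrightarrow\quad \lambda\lesssim\ell^{1/(k+1)}\ \text{ and }\ \lambda\le\min\{1,\mu/4\}.
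\end{equation}

\subsection{Broken geodesics}
We write $\angle_y(x,z)$ for the angle at $y$ between the geodesics to $x$ and $z$, where $x$ and $z$ may be ideal points. The next lemma is a standard local-to-global principle.

\begin{lemma}\label{broken}
For every $\beta>0$ there is $T\geq1$ with the following property. If $x_0,\dots,x_N\in\HH^m$ satisfy $d(x_{j-1},x_j)\geq T$ for $1\le j\le N$ and $\angle_{x_j}(x_{j-1},x_{j+1})\geq\beta$ for $0<j<N$, then
$$d(x_0,x_N)\ \geq\ \frac12\sum_{j=1}^N d(x_{j-1},x_j).$$
\end{lemma}

\begin{proof}
There is $K=K(\beta)$ such that, whenever $\angle_y(x,z)\geq\beta/2$, the segment $[x,z]$ meets the ball of radius $K$ about $y$. In that case $d(x,z)\geq d(x,y)+d(y,z)-2K$. Choose $T\geq\max\{1,4K\}$ so large that a ball of radius $K$ subtends an angle at most $\beta/2$ from any point at distance at least $T$ from its center.

Suppose that $\angle_{x_j}(x_0,x_{j-1})\le\beta/2$, as is true for $j=1$. Then $\angle_{x_j}(x_0,x_{j+1})\geq\beta/2$. It follows that $\angle_{x_{j+1}}(x_0,x_j)\le\beta/2$ and that $d(x_0,x_{j+1})\geq d(x_0,x_j)+\frac12d(x_j,x_{j+1})$. The lemma follows by induction.
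\end{proof}

\section{A Surface Group with One Cusp}\label{surface}

In this section $m$ is odd. Let $\Sigma$ be a once-punctured orientable surface of genus $m$. Its fundamental group $H$ is free on $a_1,b_1,\dots,a_m,b_m$, with peripheral element $c=\prod[a_i,b_i]$.

Let $\HH^2\subset\HH^m$ be the vertical plane over the line $\R e_1$, where $e_1$ is the first unit vector of $\R^{m-1}$. A finite-area hyperbolic structure on $\Sigma$ gives an action of $H$ on $\HH^2$. We normalize it so that $c$ is translation by $e_1$; then $\langle c\rangle$ is the stabilizer of $\infty$. The stabilizer of $\HH^2$ in $G$ contains $\SO_0(2,1)\times\SO(m-2)$, where the second factor fixes $\HH^2$ pointwise. Choose a homomorphism $\chi$ from $H$ onto the group of diagonal matrices in $\SO(m-2)$, which is isomorphic to $(\Z/2)^{m-3}$. Let
$$\rho_0\colon H\longrightarrow \SO_0(2,1)\times\SO(m-2)<G$$
be the product of the Fuchsian representation and $\chi$. Since $\chi(c)=1$, the element $\eta_0=\rho_0(c)$ is the translation of $\HH^m$ by $e_1$.

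\subsection{Deformations and covers}
The twist by $\chi$ is there to let us move the peripheral element in every direction.

\begin{lemma}\label{deform}
There are a neighborhood $\mathcal U$ of $\eta_0$ in $G$ and representations $\rho_\eta\colon H\to G$, depending continuously on $\eta\in\mathcal U$, such that $\rho_\eta(c)=\eta$ and $\rho_{\eta_0}=\rho_0$.
\end{lemma}

\begin{proof}
Consider the map $G^{2m}=\operatorname{Hom}(H,G)\to G$ given by $\rho\mapsto\rho(c)$. By a computation of Goldman \cite[\S3]{Goldman}, its differential at $\rho$ has corank equal to the dimension of the space of $\rho(H)$-fixed vectors in $\so(m,1)$. By the implicit function theorem, it is enough to show that $\rho_0(H)$ fixes no nonzero vector. We have an invariant splitting
$$\so(m,1)=\so(2,1)\oplus\big(\R^{2,1}\otimes\R^{m-2}\big)\oplus\so(m-2).$$
The group $\ker\chi$ is a lattice in $\SO_0(2,1)$, so it fixes no nonzero vector in the first two summands. The third summand is zero if $m=3$. If $m\geq5$, then for any $i\neq j$ there is a diagonal matrix in $\SO(m-2)$ whose $i$th and $j$th diagonal entries have opposite signs. Conjugation by it negates the $(i,j)$ entry of every matrix. So there is no nonzero fixed vector in $\so(m-2)$ either.
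\end{proof}

\begin{lemma}\label{cover}
For every odd $L\geq1$ there is a subgroup $H_L<H$ of index $L$ such that $H_L\cap\langle c\rangle=\langle c^L\rangle$ and $c^L$ is a product of at most $mL$ commutators in $H_L$.
\end{lemma}

\begin{proof}
Let $\sigma$ be an $L$-cycle. Since $L$ is odd, $\sigma^2=\pi\sigma\pi^{-1}$ for some permutation $\pi$. Send $a_1$ to $\pi$, $b_1$ to $\sigma$ and the other generators to the identity. Then $c$ is sent to $\sigma$. Let $H_L$ be the stabilizer of a letter. The corresponding cover of $\Sigma$ has one puncture, with peripheral element $c^L$, and its genus is $(L(2m-1)+1)/2\le mL$.
\end{proof}

\subsection{Geodesics between cusps}
In this subsection $H$ acts by $\rho_0$. We replace a geodesic between two cusp points by a broken geodesic, whose steps are bounded apart from one excursion into a cusp.

\begin{lemma}\label{coding}
There is $\beta>0$ such that for every $T>0$ there is a finite set $F=F^{-1}\subset H$ with the following property. For each $h\in H\setminus\langle c\rangle$ there are $n\geq1$ and $p_1,\dots,p_n\in H$ such that:
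\begin{enumerate}
\item $p_1\in\langle c\rangle F$, \ $p_n\in h\langle c\rangle F$, \ and $p_j^{-1}p_{j+1}\in F\langle c\rangle F$ for $1\le j<n$;
\item the points $y_0=\infty$, $y_j=p_jo$ and $y_{n+1}=h\infty$ satisfy
$$d(y_j,y_{j\pm1})\geq T\quad\text{and}\quad\angle_{y_j}(y_{j-1},y_{j+1})\geq\beta\qquad\text{for }1\le j\le n .$$
\end{enumerate}
Here the distance to an ideal point is infinite.
\end{lemma}

\begin{proof}
Choose an open horoball $B\subset\HH^2$ centered at $\infty$ whose distinct $H$-translates have disjoint closures. Let $Y$ be the complement in $\HH^2$ of these translates. As $Y/H$ is compact, there is $D$ such that each point of $Y$ is within distance $D$ of the orbit $Ho$.

There are $\beta>0$ and $T_0$, depending only on $D$, with the following property: if $y',y''\in\overline{\HH}{}^m$ are at distance at least $T_0$ from $y$ and the geodesic $[y',y'']$ passes within $2D$ of $y$, then $\angle_y(y',y'')\geq\beta$. Otherwise there would be a sequence of geodesics, all meeting a fixed ball, whose two endpoints converge to the same ideal point. Put $T'=\max\{T,T_0\}+2D$.

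Since $\langle c\rangle$ acts cocompactly on $\partial B$, there is a finite set $F=F^{-1}$ such that
\begin{itemize}
\item $d(po,\partial B)\le D+T'$ implies $p\in\langle c\rangle F$, and
\item $d(po,o)\le2D+2T'$ implies $p\in F$.
\end{itemize}

Let $\omega\colon\R\to\HH^2$ be the unit speed geodesic from $\infty$ to $h\infty$. The set $I=\omega^{-1}(Y)$ is compact and nonempty. Take a maximal subset $t_1<\dots<t_n$ of $I$ with consecutive differences at least $T'$, and choose $p_j$ with $d(p_jo,\omega(t_j))\le D$.

By maximality, $\omega$ leaves $B$ at a time in $[t_1-T',t_1]$ and enters $hB$ at a time in $[t_n,t_n+T']$. This gives the first two assertions of (1). If $t_{j+1}-t_j\le2T'$, then $p_j^{-1}p_{j+1}\in F$. Otherwise the interval $(t_j+T',t_{j+1}-T')$ misses $I$, so $\omega$ maps it into a single horoball $pB$. Then $p_jo$ and $p_{j+1}o$ are both within $D+T'$ of $p\,\partial B$. Hence $p_j,p_{j+1}\in p\langle c\rangle F$, and (1) follows.

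For (2), we have $d(y_j,y_{j\pm1})\geq T'-2D=\max\{T,T_0\}$. The distance from $\omega(t)$ to $[y_{j-1},y_{j+1}]$ is a convex function of $t$. It is at most $D$ at $t_{j-1}$ and at $t_{j+1}$, where we set $t_0=-\infty$ and $t_{n+1}=+\infty$ and take limits. So it is at most $D$ at $t_j$. Thus $[y_{j-1},y_{j+1}]$ passes within $2D$ of $y_j$, which gives the angle bound.
\end{proof}

\section{Bounds on Stable Commutator Length}\label{bounds}

We begin with a bound in terms of an arbitrary embedded tube, and then choose the tube according to the holonomy. The bound is due to Calegari \cite{Length}, who compares the area of a pleated surface with the area of its part inside the tube. We give a short proof by integrating a $1$-form, in the manner of Barge and Ghys \cite{BG}.

\begin{theorem}\label{area}
Let $\Gamma<\Isom(\HH^m)$ be discrete and torsion-free, and let $\gamma\in\Gamma$ be loxodromic with axis $\A$. Let $V$ be the open $r$-neighborhood of $\A$. Suppose that $gV\cap V=\emptyset$ for every $g\in\Gamma$ with $g\A\neq\A$. Then
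$$\scl_\Gamma(\gamma)\ \geq\ \frac{\ell(\gamma)\sinh r}{4\pi}.$$
\end{theorem}

\begin{proof}
In Fermi coordinates about $\A$ the metric is
\begin{equation}\label{fermi}
d\varrho^2+\cosh^2\!\varrho\;ds^2+\sinh^2\!\varrho\;g_{S^{m-2}} .
\end{equation}
Let $\phi(\varrho)$ be a smooth function that is constant near $0$, has compact support in $[0,r)$, and satisfies $|\phi'(\varrho)|\le\cosh\varrho$. We can make $\phi(0)$ as close to $\sinh r$ as we wish.

No element of $\Gamma$ reverses $\A$, since such an element would have a fixed point and hence finite order. So the stabilizer of $\A$ preserves the form $\phi(\varrho)\,ds$, and this form extends by translation to a smooth $\Gamma$-invariant $1$-form $\alpha$ on $\HH^m$. By (\ref{fermi}), $|d\alpha|\le1$.

Suppose that $\gamma^N$ is a product of $n$ commutators, where $N\geq1$. This is a word of length $4n$. Apply its initial subwords to a point $x\in\A$, and join consecutive images by geodesic segments. The result is a path from $x$ to $\gamma^Nx$. The integral of $\alpha$ over this path is zero, because each letter cancels against its inverse. The path and the segment $[x,\gamma^Nx]\subset\A$ together bound a chain of $4n-1$ geodesic triangles, each of area at most $\pi$. Stokes' theorem gives $N\ell(\gamma)\phi(0)\le4\pi n$, and the result follows.
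\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $\lambda=\lambda(\gamma)$, and choose $u\in\Lambda$ with $u_0>0$ and $|u|=\lambda$. Then $g_u$ is a positive power of $\gamma$. If $x$ is at distance $\varrho$ from $\A$, then by (\ref{fermi}) the path $s\mapsto g_{su}x$ has speed at most $\lambda\cosh\varrho$. Define $r$ by
\begin{equation}\label{radius}
\cosh r=\frac{\mu}{2\lambda}.
\end{equation}
By (\ref{small}) we have $\cosh r\geq2$, so $\sinh r\geq\mu/(4\lambda)$.

The element $g_u$ moves each point of the tube $V$ of radius $r$ by less than $\mu$. If $x\in V\cap gV$ for some $g\in\Gamma$, then $g_u$ and $gg_ug^{-1}$ both move $x$ by less than $\mu$, and $g\A=\A$ by Theorem \ref{margulis}. So Theorem \ref{area} applies, and gives $\scl_\Gamma(\gamma)\geq\mu\,\ell(\gamma)/(16\pi\lambda)$.
\end{proof}

We now derive the remaining statements of the introduction from Theorem \ref{main}. They are not used in Section \ref{construction}.

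\begin{proof}[Proof of Corollary \ref{typical}]
Put $x=a\ell^{1/(k+1)}$. If $\lambda<x$, there is a positive integer $n<x/\ell$ with $\|n\theta_j\|<x$ for all $j$. For each $n$, the set of such angles has measure at most $x^k$. So the set where $\lambda<x$ has measure at most $x^{k+1}/\ell=a^{k+1}$. Outside this set $\ell/\lambda\le a^{-1}\ell^{k/(k+1)}$, and Theorem \ref{main}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
The upper bound follows from Corollary \ref{typical} with $\ell=\epsilon$ and $a=1/2$. The element $\gamma$ is primitive by Theorem \ref{main}(2).

For the lower bound, let $\gamma\in\Gamma$ be loxodromic of length $\ell\geq\epsilon$. It may reverse orientation, but $\gamma^2\in G$. If $\ell\le\ell_0/2$, then Theorem \ref{main}(1) and (\ref{small}) give
$$\scl_\Gamma(\gamma)=\tfrac12\scl_\Gamma(\gamma^2)\ \gtrsim\ \ell^{k/(k+1)}\ \geq\ \epsilon^{k/(k+1)}.$$
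If $\ell>\ell_0/2$, then $\scl_\Gamma(\gamma)\geq\delta_m(\ell_0/2)$. By (\ref{calegari}) this is a positive constant depending only on $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Taking $n=N$ in the definition of $\lambda$ gives $\lambda\le N\ell$. If $N$ does not divide $n$, then $\|n\theta_j\|\geq2\pi/N$ for some $j$. So $\lambda=N\ell$ when $\ell\le2\pi/N^2$. Both claims now follow from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tubes}]
The radius in (\ref{radius}) gives $e^r\gtrsim1/\lambda$. Theorem \ref{area} and Theorem \ref{main}(2) give $\sinh r\lesssim1/\lambda$, and $\lambda\le1$.
\end{proof}

\begin{remark}\label{closed}
The lower bounds hold in particular for closed manifolds. For $m=3$ the exponent $1/2$ is attained by closed manifolds, through Dehn filling. For $m\geq4$ we make no claim about the optimal exponent within the smaller class of closed or finite-volume manifolds.
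\end{remark}

\section{Construction}\label{construction}

It remains to prove part (2) of Theorem \ref{main}. The argument uses the hypothesis $\ell(\gamma)\le\ell_0$ only through the inequality $\lambda(\gamma)\le1$. If $m$ is even, then $\gamma$ preserves a copy of $\HH^{m-1}$, on which it acts with the same length and the same $k$ rotation angles. A convex cocompact subgroup of $\Isom^+(\HH^{m-1})$ is also convex cocompact in $\HH^m$. We may therefore assume that $m=2k+1$ is odd, and use the notation of Section \ref{surface}.

\subsection{A combination theorem}

\begin{definition}
Let $b>0$ and $0<\kappa\le1$. A \emph{$(b,\kappa)$-configuration} consists of commuting loxodromic elements $\gamma,\eta\in G$ with common axis $\A$, and positive integers $q$ and $L$, such that $L$ is odd, $\gamma^q=\eta^L$, and the following hold.
\begin{enumerate}
\item[(C1)] The element $\eta$ fixes $\infty$ and acts on $\R^{m-1}$ by $x\mapsto Ux+e_1$, where $U-I$ has operator norm at most $2\kappa$.
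\item[(C2)] For all $n\in\Z$ we have $|\eta^no|\geq b\min\{|n|,1/\kappa\}$.
\item[(C3)] We have $|z|\geq b/\kappa$ for all $z\in\A$, and also for all points $z=\gamma^j\eta^no$ with $n\in\Z$ and $j\in\Z\setminus q\Z$.
\end{enumerate}
\end{definition}

By (C1), $\eta\to\eta_0$ as $\kappa\to0$. So for small $\kappa$ the representation $\rho=\rho_\eta$ of Lemma \ref{deform} is defined. Since $\rho(c^L)=\gamma^q$, its restriction to $H_L$ extends to a homomorphism
$$\rho\colon\ \Gamma=\langle\gamma\rangle *_{\gamma^q=c^L}H_L\ \longrightarrow\ G$$
that is the identity on $\langle\gamma\rangle$. The group $\Gamma$ is torsion-free, being an amalgam of torsion-free groups.

\begin{proposition}\label{combination}
For every $b>0$ there is $\kappa\in(0,1]$ such that, for every $(b,\kappa)$-configuration, the map $\rho\colon\Gamma\to G$ is injective with convex cocompact image, and $\langle\gamma\rangle$ is the stabilizer of $\A$ in $\Gamma$.
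\end{proposition}

We first compare $\rho$ with $\rho_0$, uniformly over infinitely many elements. Fix a metric inducing the topology of the compact space $\overline{\HH}{}^m$. The word ``close'' refers to this metric.

\begin{lemma}\label{approx}
Let $b,\varepsilon>0$ and let $F\subset H$ be finite. If $\kappa$ is small enough, then the following hold for every $(b,\kappa)$-configuration, and all $f,f'\in F$, $n\in\Z$, $j\in\Z\setminus q\Z$ and $z\in\A$.
\begin{enumerate}
\item The point $\rho(fc^nf')o$ is $\varepsilon$-close to $\rho_0(fc^nf')o$.
\item The points $\rho(f)\gamma^j\eta^n\rho(f')o$ and $\rho(f)z$ are $\varepsilon$-close to $\rho_0(f)\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $\kappa\to0$. Along it $\rho\to\rho_0$. After passing to a subsequence, $f$ and $f'$ are constant, and $n$ is either constant or satisfies $|n|\to\infty$. We use two facts. The group $G$ acts continuously on $\overline{\HH}{}^m$, and a sequence at bounded hyperbolic distance from a sequence tending to $\infty$ also tends to $\infty$.

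If $n$ is constant, then (1) holds eventually, by continuity. If $|n|\to\infty$, then $\eta^no\to\infty$ by (C2), and $\eta_0^no\to\infty$. As $d(o,\rho(f')o)$ is bounded, both points in (1) converge to $\rho_0(f)\infty$. Likewise (C3) gives $\gamma^j\eta^no\to\infty$ and $z\to\infty$, so both points in (2) converge to $\rho_0(f)\infty$. In each case we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{combination}]
We choose constants in the following order. Take $\beta$ from Lemma \ref{coding}. Take $T$ from Lemma \ref{broken} for the angle $\beta/2$. Take $F$ from Lemma \ref{coding} for the distance $T+1$. By compactness of $\overline{\HH}{}^m$ there is $\varepsilon>0$ with this property:
\begin{itemize}
\item[$(*)$] If $y,y'\in\overline{\HH}{}^m$ are at distance at least $T+1$ from $o$ and $\angle_o(y,y')\geq\beta$, then any points $x,x'$ that are $\varepsilon$-close to $y,y'$ respectively are at distance at least $T$ from $o$ and satisfy $\angle_o(x,x')\geq\beta/2$.
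\end{itemize}
Finally, take $\kappa$ from Lemma \ref{approx}.

Let $g\in\Gamma\setminus\langle\gamma\rangle$. We can write
$$g=\gamma^{j_0}h_1\gamma^{j_1}\cdots h_r\gamma^{j_r},$$
with $r\geq1$, $h_a\in H_L\setminus\langle c^L\rangle$, and $j_a\notin q\Z$ for $0<a<r$. By Lemma \ref{cover}, $h_a\notin\langle c\rangle$. Lemma \ref{coding} therefore gives a sequence $p_{a,1},\dots,p_{a,n_a}$ for each $h_a$. Write
\begin{equation}\label{ends}
p_{a,1}=c^{s_a}f_a,\qquad p_{a,n_a}=h_ac^{s_a'}f_a',\qquad f_a,f_a'\in F .
\end{equation}
We may multiply $h_a$ on either side by a power of $c^L$, if we translate its sequence accordingly and change the adjacent exponents $j_{a-1},j_a$ by multiples of $q$. So we may assume that $0\le s_a,s_a'<L$.

Let $z,z'\in\A$, and put $w_a=\gamma^{j_0}h_1\cdots h_{a-1}\gamma^{j_{a-1}}$. Consider the broken geodesic that starts at $z$, passes through the points
$$x_{a,i}=\rho(w_a)\rho(p_{a,i})o\qquad(1\le a\le r,\ 1\le i\le n_a)$$
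in lexicographic order, and ends at $\rho(g)z'$. We claim that it satisfies the hypotheses of Lemma \ref{broken}.

Fix an interior vertex $x_{a,i}$, and move it to $o$ by the isometry $(\rho(w_a)\rho(p_{a,i}))^{-1}$. Let $y_0,\dots,y_{n_a+1}$ be the points that Lemma \ref{coding} associates to $h_a$. We show that the next vertex is moved to a point $\varepsilon$-close to $\rho_0(p_{a,i})^{-1}y_{i+1}$. There are three cases.
\begin{itemize}
\item If $i<n_a$, the next vertex is moved to $\rho(p_{a,i}^{-1}p_{a,i+1})o$. Since $p_{a,i}^{-1}p_{a,i+1}\in F\langle c\rangle F$, Lemma \ref{approx}(1) applies.
\item If $i=n_a$ and $a<r$, then by (\ref{ends}) it is moved to
$$\rho(f_a')^{-1}\,\gamma^{j_a}\eta^{s_{a+1}-s_a'}\,\rho(f_{a+1})o .$$
As $j_a\notin q\Z$, Lemma \ref{approx}(2) shows that this is $\varepsilon$-close to $\rho_0(f_a')^{-1}\infty=\rho_0(p_{a,n_a})^{-1}y_{n_a+1}$.
\item If $i=n_a$ and $a=r$, it is moved to $\rho(f_r')^{-1}\eta^{-s_r'}\gamma^{j_r}z'$. This point lies in $\rho(f_r')^{-1}\A$, so Lemma \ref{approx}(2) gives the same conclusion.
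\end{itemize}
In the same way, the previous vertex is moved to a point $\varepsilon$-close to $\rho_0(p_{a,i})^{-1}y_{i-1}$; when $i=1$ this last point is $\rho_0(f_a)^{-1}\infty$. By Lemma \ref{coding}(2) and $(*)$, the two segments at $x_{a,i}$ have length at least $T$ and meet at an angle at least $\beta/2$. Every segment has an interior vertex as an endpoint, so the claim is proved.

Let $S$ be the total length of the broken geodesic, which has at least two segments. Lemma \ref{broken} gives
\begin{equation}\label{far}
d(z,\rho(g)z')\ \geq\ S/2\ \geq\ 1 .
\end{equation}
Thus $\rho(g)\A$ is disjoint from $\A$ for every $g\notin\langle\gamma\rangle$. It follows that $\rho$ is injective and that $\langle\gamma\rangle$ is the stabilizer of $\A$.

To prove convex cocompactness, fix $z=z'$. In this paragraph $K$ denotes positive constants that may depend on the configuration and on $z$, but not on $g$. The segment corresponding to a step $p_{a,i}^{-1}p_{a,i+1}=fc^nf'$ has length at least $|n|\ell(\eta)-K$. Since the $s_a$ and $s_a'$ are bounded, the segment corresponding to a syllable $\gamma^{j_a}$, for $0\le a\le r$, has length at least $|j_a|\ell(\gamma)-K$. Also every segment has length at least $1$. So the sum of the $|j_a|$ and of the word lengths of the $h_a$ in $H$ is at most $KS$. Word lengths in $H$ and in $H_L$ are comparable, because $H_L$ has finite index. By (\ref{far}), the word length of $g$ in $\Gamma$ is at most $Kd(z,\rho(g)z)$. The same is clearly true for $g\in\langle\gamma\rangle$. Hence the orbit map is a quasi-isometric embedding, and $\rho(\Gamma)$ is discrete and convex cocompact.
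\end{proof}

\subsection{Choosing the configuration}
The proof will be finished once we place an arbitrary short loxodromic element in a configuration, with control on the ratio $L/q$.

\begin{lemma}\label{choose}
There is $b=b(m)>0$ with the following property. For every loxodromic $\gamma\in G$ with $\lambda(\gamma)\le1$ and every $\kappa\in(0,1]$, some conjugate of $\gamma$ belongs to a $(b,\kappa)$-configuration with
$$\frac Lq\ \lesssim\ \frac{\ell(\gamma)}{\kappa\,\lambda(\gamma)} .$$
\end{lemma}

\begin{proof}
The implied constants below do not depend on $\kappa$ or $\gamma$. Write $\ell=\ell(\gamma)$ and $\lambda=\lambda(\gamma)$, and put $\gamma$ in the normal form of Section \ref{tools}. Take $v\in\Lambda$ from Lemma \ref{lattice}(2). Then $v_0=q\ell$ for a positive integer $q$, and $g_v=\gamma^q$.

Let $L$ be the least odd integer with $L\geq|v|/(\kappa\lambda)$. Since $|v|\geq\lambda$, we have $L\le3|v|/(\kappa\lambda)$. Put $w=v/L$ and $\eta=g_w$. Then $\eta$ is loxodromic, it commutes with $\gamma$ and has the same axis, and $\eta^L=\gamma^q$. Moreover
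$$\frac{\kappa\lambda}{3}\le|w|\le\kappa\lambda,\qquad w_0\gtrsim|w|,\qquad \frac Lq=\frac{\ell}{w_0}\lesssim\frac{\ell}{\kappa\lambda}.$$

Let $\xi=(1,\dots,1)\in\C^k=\R^{m-1}$, and for $u\in\R^{k+1}$ define
$$E(u)=|g_u\xi-\xi|=\Big(\sum_{j=1}^k|e^{u_0+iu_j}-1|^2\Big)^{1/2}.$$
For $\zeta\in\C$ we have $|e^\zeta-1|\le2|\zeta|$ if $|\zeta|\le1$, and $|e^\zeta-1|\gtrsim\min\{1,|\zeta|\}$ if $|\operatorname{Im}\zeta|\le\pi$. Let $\bar u$ be obtained from $u$ by reducing $u_1,\dots,u_k$ modulo $2\pi$ into $[-\pi,\pi]$. It follows that
\begin{equation}\label{E}
E(u)\gtrsim\min\{1,|\bar u|\}\ \text{ for all } u,\qquad \tau:=E(w)\asymp|w|\asymp\kappa\lambda .
\end{equation}

Choose $R\in\SO(m-1)$ with $R(g_w\xi-\xi)=\tau e_1$. We conjugate $\gamma$ and $\eta$ by the isometry
$$\Phi(x,t)=\big(R(x-\xi)/\tau,\ t/\tau\big).$$
We have $\Phi g_u\Phi^{-1}(o)=\big(R(g_u\xi-\xi)/\tau,\ e^{u_0}\big)$, and therefore
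\begin{equation}\label{norm}
|\Phi g_u\Phi^{-1}(o)|\ \geq\ E(u)/\tau .
\end{equation}
We now check the three conditions for the conjugated elements.

The conjugate of $\eta$ fixes $\infty$ and sends the boundary point $0$ to $e_1$. Its linear part differs from the identity by $\max_j|e^{w_0+iw_j}-1|\le2|w|\le2\kappa$ in operator norm. This is (C1).

For $u=nw$ we have $|\bar u|\geq|n|w_0\gtrsim|n|\tau$. By (\ref{E}),
$$E(nw)/\tau\ \gtrsim\ \min\{1/\tau,|n|\}\ \gtrsim\ \min\{1/\kappa,|n|\}.$$
With (\ref{norm}) this gives (C2).

The conjugated axis is the vertical line over $-R\xi/\tau$, so all its points have norm at least $1/\tau\gtrsim1/\kappa$. Finally, let $j\notin q\Z$ and write $\gamma^j\eta^n=g_u$ with $u=\bar u$. Then $u=u'+(n/L)v$, where $u'\in\Lambda$ and $u'_0=j\ell$. In particular $u'\notin\Z v$, so $|u|\gtrsim\lambda$ by Lemma \ref{lattice}(2). By (\ref{E}), $E(u)/\tau\gtrsim\lambda/\tau\gtrsim1/\kappa$. With (\ref{norm}) this gives (C3).
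\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $b$ from Lemma \ref{choose}, and then $\kappa$ from Proposition \ref{combination}. Both depend only on $m$. Let $\gamma$ be loxodromic with $\ell(\gamma)\le\ell_0$, so that $\lambda(\gamma)\le1$ by (\ref{small}). After a conjugation, $\gamma$ belongs to a $(b,\kappa)$-configuration as in Lemma \ref{choose}. By Proposition \ref{combination}, $\Gamma=\langle\gamma\rangle*_{\gamma^q=c^L}H_L$ embeds in $G$ as a torsion-free convex cocompact group. The element $\gamma$ generates the stabilizer of its axis, so it is primitive. By Lemma \ref{cover}, $\gamma^q=c^L$ is a product of at most $mL$ commutators in $\Gamma$. Hence
$$\scl_\Gamma(\gamma)=\frac{\scl_\Gamma(\gamma^q)}{q}\ \le\ \frac{mL}{q}\ \lesssim\ \frac{\ell(\gamma)}{\lambda(\gamma)} .\qedhere$$
\end{proof}

\end{document}
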